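\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ltwo}{\mathbb{L}_2(\mathcal{D})}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\numberwithin{equation}{section}

\title{A short proof of the maxiset theorem for model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Autin, Le Pennec, Loubes and Rivoirard showed that a penalized least squares estimator attains certain rates only if the penalized approximation error of the signal does. We give an elementary proof of this theorem. Two Gaussian Laplace transforms bound the expected dimension of the selected model, and a short induction concludes. No concentration inequality is used. The proof also removes the lower bound on the penalty constant, the doubling condition on the penalty and the upper bound on the smoothness index.
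\end{abstract}
\maketitle

\textbf{Keywords:} approximation spaces, Kraft inequality, maxiset, model selection, rates of convergence.

\textbf{AMS MOS:} 62G05, 62G20, 41A25.

\section{Introduction}

Oracle inequalities say that a model selection rule estimates a function well if its models approximate that function well. The converse is the main theorem of Autin, Le Pennec, Loubes and Rivoirard \cite{ALLR}. The aim of this note is to prove that converse simply.

We work in the Gaussian white noise model on a set $\mathcal D\subset\mathbb R$. Given an integer $n\geq1$, one observes
\[
Y_n(u)=\langle s,u\rangle+\frac{1}{\sqrt n}W_u,\qquad u\in\Ltwo,
\]
where $s\in\Ltwo$ is unknown and $W$ is a centered Gaussian process with covariance $\E[W_uW_{u'}]=\langle u,u'\rangle$.

\subsection{Model selection procedures}

Fix a countable dictionary $\Phi=(\varphi_i)_{i\in\mathcal I}$ in $\Ltwo$. A model $m$ is a subspace of finite dimension $D_m$ spanned by a subfamily $(\varphi_i)_{i\in\mathcal I_m}$. We write $s_m$ for the orthogonal projection of $s$ on $m$. The contrast $\gamma_n(u)=\|u\|^2-2Y_n(u)$ is minimized on $m$ by $\hat s_m=\sum_iY_n(e_i)e_i$, where $(e_i)$ is an orthonormal basis of $m$, and $\gamma_n(\hat s_m)=-\|\hat s_m\|^2$.

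For each $n$, let $\M_n$ be a nonempty collection of models and let $\la_n>0$. The model selection estimator is $\hat s_{\hat m}$, where $\hat m$ is a measurable choice of
\begin{equation}\label{select}
\hat m\in\mathop{\rm argmin}_{m\in\M_n}\Big\{\gamma_n(\hat s_m)+\frac{\la_n}{n}D_m\Big\}.
\end{equation}
A hypothesis on its risk is understood to include the almost sure existence of this minimizer. We compare the two quantities
\[
r(s,n)=\E\|\hat s_{\hat m}-s\|^2,\qquad
Q(s,n)=\inf_{m\in\M_n}\Big\{\|s_m-s\|^2+\frac{\la_n}{n}D_m\Big\}.
\]

Rules of this kind originate with Mallows \cite{Mal} and Akaike \cite{Aka}, and their nonasymptotic Gaussian theory is due to Birg\'e and Massart \cite{BM}. For the penalty in \eqref{select}, their oracle inequality takes the following form.

\begin{Th}[special case of Theorem 4.2 of \cite{Mas}]\label{oracle}
Let $\la_n>\ka>1$ and suppose that
\begin{equation}\label{kraftkappa}
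\sum_{m\in\M_n}e^{-(\sqrt{\la_n/\ka}-1)^2D_m/2}\leq1.
\end{equation}
Then $\hat m$ exists almost surely, and $r(s,n)\leq C(\ka)\,Q(s,n)$ for all $s$.
\end{Th}

This result plays no part in our proof of the converse.

\subsection{The maxiset point of view}

Cohen, DeVore, Kerkyacharian and Picard \cite{CDKP,KP} proposed to assess a procedure through the set of all functions that it estimates at a prescribed rate, and they computed this set for thresholding rules. As in \cite{ALLR}, we use the rates
\[
\rho_{n,\al}=\Big(\frac{\la_n}{n}\Big)^{\frac{\al}{1+2\al}},\qquad\al>0.
\]

\begin{Def}
The maxiset $MS(\hat s_{\hat m},\rho_\al)$ consists of the functions $s\in\Ltwo$ for which $\sup_n\rho_{n,\al}^{-2}\,r(s,n)$ is finite. Its ball of radius $R$ consists of those for which this supremum is at most $R^2$.
\end{Def}

Theorem~\ref{oracle} gives a sufficient condition for membership in the maxiset. Necessity is harder, because the oracle inequality cannot be reversed for each $n$ with a uniform constant. For instance, if $s=0$ and there is only one model, then $Q(s,n)=\la_n r(s,n)$, and $\la_n$ may be unbounded.

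\subsection{Overview of the paper}

Our proof bounds $Q(s,n)$ by testing it on the random model selected at an earlier index $k$. The bias of that model is at most the risk $r(s,k)$, and its expected dimension is controlled by $Q(s,k)$ and $r(s,k)$. If the penalty at $k$ is a large enough multiple of the penalty at $n$, the resulting recursion is a contraction.

Induction on the noise level comes from \cite{ALLR}, which contains the only earlier proof that we know. Summation over scales already appears for thresholding in \cite{CDKP,KP}. Our one probabilistic tool, a sum of exponential moments with Kraft weights, is standard in the theory initiated by Barron and Cover \cite{BC}; see also \cite{BK}. Two other results are related in spirit but are not used. Russo and Zou \cite{RZ} bound the entropy of the index of a Gaussian maximum by a squared error, and Miller \cite{Mil} passes from rates for a residual to rates for the minimum of a convex Tikhonov functional.

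Section~\ref{results} states the results. Section~\ref{compare} compares the two proofs and discusses the nesting assumption. The proofs are in Section~\ref{proofs}, and that of the main theorem is entirely contained in Section~\ref{proofmain}.

\section{Main results}\label{results}

\subsection{The case of general dictionaries}

\begin{Th}\label{main}
Suppose that $\M_n\subset\M_{n+1}$ for all $n$, that $(\la_n)$ is nondecreasing, and that $T=\sup_n\la_n/n$ is finite. Suppose also that, for some $L\geq1$ and all $n$,
\begin{equation}\label{kraft}
\sum_{m\in\M_n}e^{-L\la_nD_m}\leq1.
\end{equation}
Then for every $\al>0$ there is a constant $C=C(\al,L,T)$ such that, for all $R>0$ and all $s\in\Ltwo$,
\begin{equation}\label{conclusion}
\sup_n\rho_{n,\al}^{-2}\,r(s,n)\leq R^2
\quad\Longrightarrow\quad
\sup_n\rho_{n,\al}^{-2}\,Q(s,n)\leq CR^2.
\end{equation}
\end{Th}

Let us check that this contains Theorem 2 of \cite{ALLR}. That theorem assumes nested collections and a positive nondecreasing sequence $(\la_n)$ with $\la_n/n\to0$. It further assumes that, for some $n_0\geq1$, $\delta\in(0,\frac12]$ and $p\in(0,1)$, and for all $n\geq n_0$,
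\begin{equation}\label{old}
\sum_{m\in\M_n}e^{-(\sqrt{\la_n}-1)^2D_m/2}\leq\sqrt{1-p},
\end{equation}
\begin{equation}\label{unused}
\la_{2n}\leq2(1-\delta)\la_n,\qquad\la_{n_0}\geq\Upsilon(\delta,p,\al_0),
\end{equation}
where $\Upsilon$ is an explicit constant. Its conclusion is \eqref{conclusion} for $\al\leq\al_0$, with some $(R')^2$ independent of $s$ in place of $CR^2$.

Under these assumptions $T$ is finite. Put $L=(1+\la_{n_0})/\la_1\geq1$. For any $n\geq1$ and $N=\max(n,n_0)$, we have $\M_n\subset\M_N$ and
\[
\tfrac12(\sqrt{\la_N}-1)^2\leq1+\la_N\leq L\la_n .
\]
So \eqref{old} at $N$ gives \eqref{kraft} at $n$, and Theorem~\ref{main} applies. Neither \eqref{unused} nor the restriction $\al\leq\al_0$ is needed.

When $\la_n>\ka$, condition \eqref{kraftkappa} implies \eqref{kraft} with $L=1$. The two theorems therefore identify the maxiset.

\begin{Cor}\label{cor}
Suppose that the collections are nested, that $(\la_n)$ is nondecreasing with $\la_1>\ka>1$ and $\sup_n\la_n/n<\infty$, and that \eqref{kraftkappa} holds for all $n$. Then, for every $\al>0$,
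\[
MS(\hat s_{\hat m},\rho_\al)=\Big\{s\in\Ltwo:\ \sup_n\rho_{n,\al}^{-2}\,Q(s,n)<\infty\Big\},
\]
and the suprema defining the two sides agree up to factors independent of $s$.
\end{Cor}

This is Corollary 1 of \cite{ALLR} without \eqref{unused}. The comparison of $\la_n$ with $\ka$ is tacit there: it enters when the hypotheses of the oracle inequality are verified.

\subsection{The case of orthonormal bases}

Let $\Phi$ be an orthonormal basis, $\M$ a collection of models, and $(\mathcal J_n)$ an increasing sequence of subsets of $\mathcal I$. Let $V_n$ be the closed span of $(\varphi_i)_{i\in\mathcal J_n}$, with orthogonal projection $P_{V_n}$. Following \cite{ALLR}, take
\[
\M_n=\{m\cap V_k:\ m\in\M,\ k\leq n\},\qquad\Mt=\bigcup_n\M_n .
\]
Write $D_*$ for the smallest dimension in $\Mt$ and, for $M\geq D_*$, set
\[
\sigma_s(M)=\inf\{\|s_m-s\|:\ m\in\Mt,\ D_m\leq M\}.
\]
The nonlinear and linear approximation spaces $\mathcal A^\al_{\Mt}$ and $\mathcal L^\al_V$ are defined, respectively, by the finiteness of
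\[
|s|_{\mathcal A}=\sup_{M\geq D_*}M^\al\sigma_s(M),\qquad
|s|_{\mathcal L}=\sup_n\rho_{n,\al}^{-1}\|P_{V_n}s-s\|.
\]

\begin{Th}\label{basis}
Suppose that $(\la_n)$ is nondecreasing with $\la_1>\ka>1$ and $\la_n/n\to0$, and that \eqref{kraftkappa} holds for all $n$. Then, for every $\al>0$,
\[
MS(\hat s_{\hat m},\rho_\al)=\mathcal A^\al_{\Mt}\cap\mathcal L^\al_V.
\]
A set on which $|s|_{\mathcal A}$ and $|s|_{\mathcal L}$ are bounded lies in a ball of the maxiset. Conversely, $|s|_{\mathcal L}$ and $|s|_{\mathcal A}/(1+\|s\|)$ are bounded on each such ball.
\end{Th}

This is Theorem 3 of \cite{ALLR} without \eqref{unused}, with two corrections concerning small dimensions. We require $M\geq D_*$ so that the infimum is over a nonempty set. We also include the factor $1+\|s\|$, which cannot be omitted. Indeed, if every $\M_n$ consists of $\mathrm{span}(\varphi_1)$ and $\mathrm{span}(\varphi_1,\varphi_2)$, then $s=c\varphi_2$ has $Q(s,n)\leq2\la_n/n$ for all $c$, whereas $\sigma_s(1)=|c|$.

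\section{Comparisons}\label{compare}

\subsection{The original proof}

The argument of \cite[Section 4.1]{ALLR} has three stages. Gaussian concentration and a union bound over pairs of models produce an event on which the noise is controlled on every sum $m+m'$. This event is used to bound the bias of an auxiliary deterministic model, defined through a reduced penalty. Finally, an induction from $n/2$ to $n$ uses a convex combination whose weight depends on $n$. Conditions \eqref{unused} are what make that induction close.

The proof below needs no concentration inequality, pairs of models, auxiliary model or convex combination. Its constants need no tuning either, because any fixed loss is absorbed by choosing the earlier index $k$ further from $n$. It also supplies a first step for the induction that is uniform in $s$. That step is not discussed in \cite{ALLR}, and it requires an argument when $\M_1$ is infinite.

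\subsection{Bounded and unbounded penalty constants}

If $(\la_n)$ is bounded, nesting is superfluous. Indeed, \eqref{dim1} and the case $k=n$ of \eqref{test} below do not use it, and they give $Q(s,n)\leq C\,r(s,n)$ for each $n$, with $C$ depending only on $L$ and $\sup_n\la_n$.

If $(\la_n)$ is unbounded, nesting cannot be dropped from Theorem~\ref{main}. Take $s=0$ and let $\M_n$ contain a single model, of dimension $\lceil n\rho_{n,\al}^2\rceil$. Then \eqref{kraft} holds and $r(0,n)\leq\rho_{n,\al}^2+1/n=O(\rho_{n,\al}^2)$, but $Q(0,n)\geq\la_n\rho_{n,\al}^2$.

\section{Proofs}\label{proofs}

Fix $s$ and write $r_n=r(s,n)$ and $Q_n=Q(s,n)$. Let $d_n=\E D_{\hat m}$ be the expected dimension of the model selected at index $n$. Put
\[
t_n=\frac{\la_n}{n},\qquad\theta=\frac{2\al}{1+2\al},\qquad\text{so that}\quad\rho_{n,\al}^2=t_n^\theta .
\]
For a model $m$ with orthonormal basis $(e_i)$, let
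\[
b_m=\|s_m-s\|^2,\qquad Z_m=W_{s_m-s},\qquad\chi_m=\sum_iW_{e_i}^2 .
\]
Thus $Z_m$ is centered Gaussian with variance $b_m$, and $\chi_m$ is chi-square with $D_m$ degrees of freedom. For $v\in\mathbb R$ and $u>-\frac12$,
\begin{equation}\label{laplace}
\E e^{vZ_m}=e^{v^2b_m/2},\qquad\E e^{-u\chi_m}=(1+2u)^{-D_m/2}.
\end{equation}
By Pythagoras' theorem,
\begin{equation}\label{loss}
\|\hat s_m-s\|^2=b_m+\frac{\chi_m}{n}.
\end{equation}
We also have $\gamma_n(\hat s_m)=-\|s_m\|^2-2W_{s_m}/\sqrt n-\chi_m/n$. Adding $\|s\|^2+2W_s/\sqrt n$ to the criterion in \eqref{select} shows that $\hat m$ minimizes
\begin{equation}\label{crit}
\Gamma(m)=b_m+t_nD_m-\frac{2Z_m}{\sqrt n}-\frac{\chi_m}{n}.
\end{equation}
Note that $\inf_{m\in\M_n}\E\,\Gamma(m)\leq Q_n$.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

\begin{Lemma}\label{sum}
Suppose that $\sum_me^{-cD_m}\leq1$, and let $(X_m)$ be random variables with $\E e^{X_m}=1$. There is an integrable variable $\xi$ with $\E\xi\leq0$ such that $X_m\leq cD_m+\xi$ for all $m$.
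\end{Lemma}

\begin{proof}
Take $\xi=\sum_me^{X_m-cD_m}-1$ and use $x\leq e^x-1$.
\end{proof}

Each identity in \eqref{laplace} now gives a bound on $d_n$. One bound starts the induction and the other continues it.

\begin{Lemma}\label{dim}
Assume \eqref{kraft} and $r_n<\infty$, and let $u_n=(e^{2L\la_n+2}-1)/2$. Then
\begin{align}
d_n&\leq nu_nr_n,\label{dim1}\\
t_nd_n&\leq2Q_n+8Lr_n.\label{dim2}
\end{align}
\end{Lemma}

\begin{proof}
We apply Lemma~\ref{sum} twice, with $c=L\la_n$. In both cases $\E e^{X_m}=1$ by \eqref{laplace}.

First take $X_m=(L\la_n+1)D_m-u_n\chi_m$. By \eqref{loss}, for all $m\in\M_n$,
\[
D_m\leq u_n\chi_m+\xi\leq nu_n\|\hat s_m-s\|^2+\xi .
\]
Setting $m=\hat m$ and taking expectations gives \eqref{dim1}.

Next take $X_m=4L\sqrt n\,Z_m-8L^2nb_m$. After division by $2Ln$, the lemma reads
\[
\frac{2Z_m}{\sqrt n}\leq4Lb_m+\frac{t_nD_m}{2}+\xi',\qquad\E\xi'\leq0.
\]
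Insert this in \eqref{crit} at $\hat m$, and use \eqref{loss} and $4L\geq1$. For every fixed $m\in\M_n$, we get
\[
\frac{t_nD_{\hat m}}{2}-4L\|\hat s_{\hat m}-s\|^2-\xi'\leq\Gamma(\hat m)\leq\Gamma(m).
\]
Taking expectations of the outer terms, and then the infimum over $m$, gives \eqref{dim2}.
\end{proof}

We can now prove the theorem. For $k\leq n$, the model $\hat m$ selected at index $k$ belongs to $\M_n$, so $Q_n\leq b_{\hat m}+t_nD_{\hat m}$. Taking expectations and using \eqref{loss},
\begin{equation}\label{test}
Q_n\leq r_k+t_nd_k .
\end{equation}
Assume that $r_n\leq R^2t_n^\theta$ for all $n$, and set
\[
a=4^{1/(1-\theta)},\qquad B=(2a)^\theta R^2,\qquad K=\max(1+Tu_1,\,6L).
\]
We show by strong induction that $Q_n\leq KBt_n^\theta$. Given $n$, let $k$ be the least index such that $t_k<2at_n$. Then $k\leq n$ and $r_k\leq Bt_n^\theta$.

If $k=1$, which covers the case $n=1$, then \eqref{test} and \eqref{dim1} give
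\[
Q_n\leq(1+Tu_1)\,r_1\leq KBt_n^\theta .
\]

If $k>1$, then $t_k\geq t_{k-1}/2\geq at_n$, by monotonicity of $(\la_n)$ and minimality of $k$. In particular $k<n$, so $Q_k\leq KBt_k^\theta$. Moreover $t_n/t_k\leq(t_n/t_k)^{1-\theta}\leq\frac14$. Hence \eqref{test} and \eqref{dim2} give
\[
Q_n\leq r_k+\frac{t_n}{t_k}\,(8Lr_k+2Q_k)
\leq\Big(1+2L+\frac K2\Big)Bt_n^\theta\leq KBt_n^\theta .
\]
This proves \eqref{conclusion} with $C=(2a)^\theta K$, which is bounded in terms of $\al$, $L$ and $T$ because $\la_1\leq T$.\qed

\subsection{Proof of Theorem \ref{oracle}}

Lemma~\ref{sum} also yields this known result, so that Corollary~\ref{cor} rests on no outside theorem. Put $\ell=\sqrt{\la_n/\ka}-1>0$ and $y=\ell/(1+\ell)$. Since $s_m-s$ is orthogonal to $m$, the variables $Z_m$ and $\chi_m$ are independent. By \eqref{laplace}, the lemma applies with $c=\ell^2/2$ and
\[
X_m=\frac{y\sqrt n}{\ka}Z_m-\frac{y^2n}{2\ka^2}b_m+\frac y2\chi_m-\frac{D_m}{2}\log(1+\ell).
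\]
Multiply its conclusion by $2\ka/(yn)$. As $\log(1+\ell)<\ell$ and $\ka(\ell^2+\ell)/y=\la_n$, there are $\varepsilon>0$ and an integrable $\xi'$ with $\E\xi'\leq0$ such that, for all $m$,
\[
\frac{2Z_m}{\sqrt n}-\frac y\ka b_m+\ka\frac{\chi_m}{n}\leq(t_n-\varepsilon)D_m+\xi'.
\]
Both $1-y/\ka$ and $\ka-1$ are at least $1-1/\ka$. So \eqref{loss} and \eqref{crit} give
\[
\Gamma(m)\geq(1-1/\ka)\|\hat s_m-s\|^2+\varepsilon D_m-\xi'.
\]
By \eqref{kraftkappa} there are finitely many models of each dimension. The sublevel sets of $\Gamma$ are thus almost surely finite, and $\hat m$ exists. Taking expectations in $(1-1/\ka)\|\hat s_{\hat m}-s\|^2\leq\Gamma(m)+\xi'$, for each fixed $m$, yields $r_n\leq\frac{\ka}{\ka-1}Q_n$.\qed

\subsection{Proof of Theorem \ref{basis}}

By Corollary~\ref{cor}, it suffices to compare $\sup_nt_n^{-\theta}Q_n$ with $|s|_{\mathcal A}$ and $|s|_{\mathcal L}$. This deterministic step follows \cite[Section 4.2]{ALLR}. We use the identity $2\al(1-\theta)=\theta$.

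If $m\in\Mt$, then $m\cap V_n\in\M_n$, and Parseval's identity gives $b_{m\cap V_n}\leq b_m+\|P_{V_n}s-s\|^2$. With $M=D_*+t_n^{\theta-1}$, it follows that
\begin{align*}
Q_n&\leq\|P_{V_n}s-s\|^2+\sigma_s(M)^2+t_nM\\
&\leq\big(|s|_{\mathcal L}^2+|s|_{\mathcal A}^2+1+D_*T^{1-\theta}\big)\,t_n^\theta .
\end{align*}

Conversely, suppose that $Q_n<R^2t_n^\theta$ for all $n$. Every model of $\M_n$ lies in $V_n$, so $|s|_{\mathcal L}\leq R$. Put $M_n=R^2t_n^{\theta-1}$. Some $m\in\M_n$ has $D_m\leq M_n$ and $b_m\leq R^2t_n^\theta$, whence $M_n^\al\sigma_s(M_n)\leq R^{1+2\al}$. Since $M_n\to\infty$ and $M_{n+1}\leq2M_n$, each $M\geq M_1$ lies in some interval $[M_n,2M_n]$. For $M<M_1$ we use $\sigma_s(M)\leq\|s\|$. As $\sigma_s$ is nonincreasing, we obtain
\[
|s|_{\mathcal A}\leq\max\big(2^\al R^{1+2\al},\,M_1^\al\|s\|\big),
\]
which completes the proof.\qed

\end{document}
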